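\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\GMM}{\mathrm{GMM}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\defi}{\mathrm{def}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\li}{\mathsf{light}}
\newcommand{\he}{\mathsf{heavy}}
\newcommand{\one}{\mathbf{1}}

\title{A $0.599$-Approximation of Dynamic Matching Size\\ in Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating the maximum matching size of a graph that undergoes edge insertions and deletions. We give a $0.599$-approximation for general graphs with polylogarithmic update time.

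The best previous ratio at this update time was $2-\sqrt2\approx 0.585$, even for bipartite graphs. The same number has been the record for two-pass semi-streaming algorithms since 2018. We improve that record too, with a deterministic two-pass algorithm that finds a $0.599$-approximate matching in any graph.
\end{abstract}

\section{Introduction}

A matching in a graph $G=(V,E)$ is a set of pairwise disjoint edges. We write $\mu(G)$ for the largest size of a matching, and $n=|V|$. Every maximal matching has at least $\mu(G)/2$ edges, and in many models of computation it is a central question how far above this factor one can get at little extra cost. We study the question in two models.

\begin{itemize}
\item \textbf{Fully dynamic graphs.} The graph starts empty and changes by one edge insertion or deletion at a time. After each update, the algorithm reports an estimate of $\mu(G)$. We assume an oblivious adversary, meaning that the updates do not depend on the algorithm's random bits.
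\item \textbf{Semi-streaming.} The edges arrive in an arbitrary order. The algorithm has $\tO(n)$ bits of memory, reads the stream a few times, and outputs a matching.
\end{itemize}

A maximal matching can be maintained in polylogarithmic, or even constant, update time~\cite{BGS11,Sol16}. Dynamic algorithms with a substantially better ratio fall into two groups.

\begin{itemize}
\item Algorithms with polynomial update time. These include a $(2/3-\eps)$-approximation in $O_\eps(m^{1/4})$ time on graphs with $m$ edges~\cite{BS16}, the trade-offs of~\cite{BK22}, and a $(1-\eps)$-approximation of the size in $m^{1/2-\Omega_\eps(1)}$ time~\cite{BKS23}. Faster bounds are known only conditionally on the sparsity of ordered Ruzsa--Szemer\'edi graphs~\cite{BG24,AKK25}.
\item Algorithms with polylogarithmic update time. Behnezhad~\cite{Beh23} and Bhattacharya, Kiss, Saranurak and Wajc~\cite{BKSW23} estimate $\mu(G)$ within $2-\sqrt2-\eps$ in bipartite graphs. Azarmehr, Behnezhad and Roghani~\cite{ABR24} extend this ratio to general graphs.
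\end{itemize}

The second group inherits its ratio from two-pass streaming. In that model, a sequence of works~\cite{KMM12,EHM16,Kon18} reached $2-\sqrt2$ for bipartite graphs, and Konrad and Naidu~\cite{KN21} proved this value optimal for a family of algorithms that captures the known techniques. To our knowledge, it has remained open in both models whether $2-\sqrt2$ can be exceeded, even for bipartite graphs.

\paragraph{Our results.} We show that it can, in both models and in general graphs.

\begin{theorem}\label{thm:dynamic}
There is a fully dynamic algorithm with $\mathrm{polylog}(n)$ expected amortized update time that maintains a number $\tilde\mu$ such that, after each update, $0.599\,\mu(G)\le\tilde\mu\le\mu(G)$ holds with high probability.
\end{theorem}

\begin{theorem}\label{thm:stream}
There is a deterministic two-pass semi-streaming algorithm that outputs a matching of size at least $0.599\,\mu(G)$.
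\end{theorem}

We do not claim that $0.599$ is optimal, and we have not tried to keep the hidden constants small.

Our approach resembles the sublinear-time algorithm of Mahabadi, Roghani and Tarnawski~\cite{MRT25}. That algorithm builds one part of the solution explicitly, so that each vertex has a label that is cheap to look up. It then attaches two different $b$-matchings, which live on different subgraphs and are accessed only through random greedy oracles. A weighted average shows that the two cannot both be poor. In the dynamic setting, our explicit part assigns graded labels, and these define eleven implicit $b$-matchings.

\paragraph{Related work.} The combination of a dynamically maintained matching with one implicit $b$-matching is due to~\cite{Beh23,BKSW23}, and it rests on the oracle of Behnezhad~\cite{Beh21}. In general graphs, \cite{ABR24,MRT25} finish by running a local algorithm on the union of the pieces, as we do. Our labels are similar in spirit to the matching skeleton of Goel, Kapralov and Khanna~\cite{GKK12}. On the negative side, two-pass semi-streaming algorithms cannot exceed $8/9$~\cite{KN24}; see~\cite{AJX26} for recent single-pass lower bounds.

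\paragraph{Paper organization.} Section~\ref{sec:overview} explains the main ideas, and Section~\ref{sec:prelim} states the tools that we cite. Section~\ref{sec:core} gives the two-stage algorithm behind both theorems and shows that it finds a large fractional matching, which is enough for bipartite graphs. Section~\ref{sec:general} handles general graphs and proves Theorem~\ref{thm:stream}. Section~\ref{sec:dynamic} implements the algorithm dynamically with an additive error, and Section~\ref{sec:mult} removes that error.

\section{Technical Overview}\label{sec:overview}

The known $(2-\sqrt2)$-approximations have two stages. The first computes a maximal matching. The second computes a maximal $b$-matching between matched and unmatched vertices, in order to find augmenting paths of length three. In a stream, each stage takes one pass. In a dynamic graph, the first stage is maintained at all times, and the second is simulated in $\tO(n)$ time once every $\eps n$ updates. We keep the two stages but change what each of them does.

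\paragraph{Challenge (1): a maximal matching is too rigid.} Suppose that $G$ is bipartite, and fix $\theta\in(0,1)$. Give capacity $1/\theta$ to left vertices and $1/(1-\theta)$ to right vertices, and place flow on the edges greedily. Credit a $\theta$ fraction of each unit to its left endpoint and the rest to its right endpoint. A full vertex has credit $1$, and every edge has a full endpoint, so the total flow is at least $\mu(G)$. This is the usual analysis of a greedy $b$-matching. It implies that every vertex cover $C_L\cup C_R$ of the used edges satisfies
\[
\frac{|C_L|}{\theta}+\frac{|C_R|}{1-\theta}\ \ge\ \mu(G).
\]
Our first stage does this for twelve values of $\theta$ at once, and stores the union $H$ of the used edges. A lone matching of size $\mu(G)/2$ satisfies the inequality only for $\theta=1/2$. So if $\mu(H)$ is close to $\mu(G)/2$, then $H$ must contain lopsided parts, in which one side is much larger than the other. In those parts we can choose which vertices to leave unmatched.

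\paragraph{Challenge (2): we must choose before seeing the second stage.} We divide the unit capacity of each vertex into twelve slots. Slot $0$ belongs to the first stage. Each other slot is reserved for the greedy flows of the second stage, but a fractional matching of $H$ may occupy it for a price. The price equals the loss that this can cause in the second stage. A packing linear program on $H$ finds the best way to buy slots, and the unoccupied parts of the slots become the labels. To bound the value of this program, we take a dual solution, round it at every threshold, and apply the inequality above with a value of $\theta$ suited to that threshold.

\paragraph{Challenge (3): odd cycles.} In a general graph, a fractional matching can be larger than every matching. It is well known that this gap disappears when all edge values are tiny. We therefore let a greedy flow place only a tiny amount on each edge. This may leave both endpoints of an optimal edge short of full, but only if the edge has been stored. The analysis can then add the missing flow to that edge. We will see that the resulting large values stay well within the odd-set constraints.

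\paragraph{Challenge (4): the second stage cannot be built dynamically.} The labels change too quickly for us to maintain the second-stage flows. As in~\cite{MRT25}, we access these flows through oracles and explore their union only around a few random vertices. A cap on each edge does not fit the random greedy oracle. We replace it with random sampling: we stop the random greedy process early and average many independent runs. An edge whose endpoints are often left unmatched is likely to be picked in one of the runs.

\section{Preliminaries}\label{sec:prelim}

For $x\in\mathbb{R}_{\ge0}^E$, let $|x|$ be the sum of its entries, $x(v)$ the sum over the edges at $v$, and $x[S]$ the sum over the edges with both endpoints in $S$. We call $x$ a \emph{fractional matching} if $x(v)\le1$ for all $v$. We write $(r)_+=\max(r,0)$. An event holds \emph{with high probability} if it fails with probability at most $n^{-C}$, for a constant $C$ of our choice.

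\begin{proposition}[\cite{Edm65}]\label{prop:edmonds}
If a fractional matching $x$ satisfies $x[S]\le(|S|-1)/2$ for every set $S$ of odd size, then its support contains a matching of size at least $|x|$.
\end{proposition}

\begin{proposition}[\cite{LN93,You01}]\label{prop:packing}
Fix $\delta>0$. Given a linear program $\max\{c^\top z: Az\le b,\ z\ge0\}$ with nonnegative data and $N$ nonzero entries, a feasible solution of value at least $1-\delta$ times the optimum can be found deterministically in $\tO(N)$ time and space.
\end{proposition}

Let $\pi$ give the edges of a graph $J$ independent uniform \emph{ranks} in $[0,1]$. The \emph{random greedy matching} $\GMM(J,\pi)$ is obtained by scanning the edges in order of rank and taking each edge whose endpoints are both still unmatched.

\begin{proposition}[\cite{BDHSS19}]\label{prop:dynamic}
The random greedy matching of a fully dynamic $N$-vertex graph can be maintained against an oblivious adversary in $\mathrm{polylog}(N)$ expected time per update.
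\end{proposition}

\begin{proposition}[\cite{Beh21}]\label{prop:oracle}
Let $J$ be a graph with $N$ vertices and $m$ edges, given by degree and neighbor queries. There is an oracle that draws $\pi$ lazily and, given a vertex $v$, returns the edge of $\GMM(J,\pi)$ at $v$ together with its rank, or reports that there is none. The total time is at most the sum of $T_v$ over the queried vertices $v$, where the $T_v$ are random variables with $\sum_{v\in V(J)}\E[T_v]=\tO(N+m)$.
\end{proposition}

\begin{proposition}[\cite{NO08,YYI12}; see also {\cite[Theorem 8.2]{FPV18}}]\label{prop:local}
For all constants $d$ and $\eps>0$, there are a constant $R$ and a randomized algorithm that defines a matching of expected size at least $(1-\eps)\mu(J)$ in any graph $J$ of maximum degree $d$. Whether a vertex is matched can be determined in $\tO(1)$ time from the ball of radius $R$ around it.
\end{proposition}

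\section{The Two-Stage Algorithm}\label{sec:core}

Throughout the paper, $\delta=10^{-6}$. For the analysis we fix a maximum matching $M^*$ of $G$, and we write $\mu=|M^*|$.

\subsection{Flows and Summaries}

Each edge $uv$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. A \emph{flow} $f$ assigns a nonnegative number to every arc; no conservation is required. Let $f^+(v)$ and $f^-(v)$ be the total flow leaving and entering $v$, and let $|f|$ be the total flow. We turn a flow into a vector on the edges by setting
\[
\sym(f)_{uv}=\tfrac12\big(f(u,v)+f(v,u)\big).
\]

Let $\theta\in(0,1)$ and $a,b:V\to[0,1]$. We say that $f$ is a \emph{$(\theta,a,b)$-flow} if, for every vertex $v$,
\[
\theta f^+(v)\le a(v)\qquad\text{and}\qquad(1-\theta)f^-(v)\le b(v).
\]
The \emph{deficit} of an arc under such a flow is
\[
\defi(u,v)=\Big(\min\{a(u),b(v)\}-\theta f^+(u)-(1-\theta)f^-(v)\Big)_+ .
\]
A \emph{$(\theta,a,b)$-summary} consists of an edge set $K\subseteq E$ and a $(\theta,a,b)$-flow $f$ that is at most $\delta$ on every arc and is zero outside $K$. Its \emph{error} is the total deficit of the arcs of $M^*\setminus K$. Both implementations will produce sparse summaries with small error.

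\begin{lemma}\label{lem:topup}
Let $(K,f)$ be a $(\theta,a,b)$-summary with error $\err$. There is a flow $g$, at most $1$ on every arc and zero outside $M^*\cap K$, such that $f+g$ is a $(\theta,a,b)$-flow and
\[
|f+g|\ \ge\ 2\mu-\sum_v(1-a(v))-\sum_v(1-b(v))-\err .
\]
\end{lemma}

\begin{proof}
Let $g$ equal the deficit on the arcs of $M^*\cap K$. Every vertex is the tail of at most one arc of $M^*$, and the head of at most one. The deficit of $(u,v)$ is at most $a(u)-\theta f^+(u)$ and at most $b(v)-(1-\theta)f^-(v)$. Hence $f+g$ is a $(\theta,a,b)$-flow.

Next, $|f|=\sum_v\theta f^+(v)+\sum_v(1-\theta)f^-(v)$. Summing over the $2\mu$ arcs $(u,v)$ of $M^*$ gives
\[
|f|\ \ge\ \sum_{(u,v)}\big(\theta f^+(u)+(1-\theta)f^-(v)\big)\ \ge\ \sum_{(u,v)}\big(\min\{a(u),b(v)\}-\defi(u,v)\big).
\]
The deficits in this sum add up to $|g|+\err$. The lemma follows because $\min\{a(u),b(v)\}\ge1-(1-a(u))-(1-b(v))$.
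\end{proof}

\subsection{Description of the Algorithm}

\paragraph{Parameters:} Let $p_0=0$, and define $p_1,\dots,p_{12}$ by the following table.
\[
\begin{array}{c|cccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
1000\,p_i&208&263&333&423&543&676&796&891&951&981&995&1000
\end{array}
\]
For $j=0,\dots,11$, \emph{slot} $j$ has \emph{width} $w_j=p_{j+1}-p_j$ and \emph{price} $t_j=j/12$. The widths sum to $1$. For $i=1,\dots,12$ and $j=1,\dots,11$, set
\[
\theta_i=\frac{p_{13-i}}{p_i+p_{13-i}},\qquad
\lambda_i=\frac{p_i\,p_{13-i}}{p_i+p_{13-i}},\qquad
\nu_j=t_jw_j .
\]
Finally, let $\lambda=\frac1{12}\sum_i\lambda_i$ and $\nu=\sum_j\nu_j$. The next claim contains all that we use about the table.

\begin{claim}\label{clm:numbers}
We have $\nu_j=\nu_{12-j}$, $\ \nu<1/3$, $\ \lambda_i<2/5$, $\ \theta_i\in[\frac1{12},\frac{11}{12}]$, and $\lambda+\nu>0.59908$.
\end{claim}

\begin{proof}
The numbers $12000\,\nu_j$ are
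\[
55,\ 140,\ 270,\ 480,\ 665,\ 720,\ 665,\ 480,\ 270,\ 140,\ 55,
\]
so $\nu=197/600>0.328333$. We have $\lambda_i=\lambda_{13-i}$. Rounded down to five digits, $\lambda_1,\dots,\lambda_6$ are
\[
0.17218,\ 0.20801,\ 0.24860,\ 0.29277,\ 0.33738,\ 0.36555 .
\]
These sum to $1.62449$, so $\lambda>0.270748$. Every $\theta_i$ lies between $208/1208$ and $1000/1208$.
\end{proof}

For comparison, the same formulas with two slots and $(p_1,p_2)=(\sqrt2-1,1)$ give $\lambda+\nu=2-\sqrt2$.

\paragraph{The slot program:} Let $H\subseteq E$. For every edge $e=uv$ of $H$, with its endpoints in a fixed order, and for all slots $i,j$, we have two nonnegative variables $z^{\li}_{e,i,j}$ and $z^{\he}_{e,i,j}$. Each is an amount of mass on $e$ that occupies slot $i$ at $u$ and slot $j$ at $v$. Let $x^{\li}_e$ and $x^{\he}_e$ be the total light and heavy mass on $e$, and let $x=x^{\li}+x^{\he}$. Let $\ell_j(v)$ be the total mass that occupies slot $j$ at $v$. The program is
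\begin{equation}\label{eq:lp}
\begin{aligned}
\text{maximize}\quad&|x|-\sum_{v}\sum_{j}t_j\,\ell_j(v)\\
\text{subject to}\quad&\ell_j(v)\le w_j&&\text{for all vertices $v$ and slots $j$},\\
&x^{\li}_e\le\delta&&\text{for all $e\in H$},\\
&x^{\he}(v)\le 2/5&&\text{for all vertices $v$}.
\end{aligned}
\end{equation}
A variable with indices $i,j$ has coefficient $1-t_i-t_j$ in the objective. After we delete the variables with a nonpositive coefficient, this is a packing program with $O(n+|H|)$ nonzero entries. So Proposition~\ref{prop:packing} applies to it.

\begin{algorithm}[h]
\caption{The Two-Stage Algorithm}\label{alg:main}
\textbf{Stage 1:} for $i=1,\dots,12$, obtain a $(\theta_i,\one,\one)$-summary. Let $H$ be the union of their edge sets.

Find a $(1-\delta)$-approximate solution of the program \eqref{eq:lp}.

For $j=1,\dots,11$ and $v\in V$, set $a_j(v)=1-\ell_j(v)/w_j$.

\textbf{Stage 2:} for $j=1,\dots,11$, obtain a $(t_j,a_j,a_{12-j})$-summary. Let $F$ be the union of their edge sets.

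\Return $H\cup F$.
\end{algorithm}

Algorithm~\ref{alg:main} uses only the edge sets of the summaries. Their flows appear only in the analysis. We write $\mathcal E_1$ and $\mathcal E_2$ for the total error of the summaries in Stage 1 and in Stage 2.

\subsection{Analysis of the Approximation Ratio}

The following lemma is where the twelve first-stage flows work together.

\begin{lemma}\label{lem:lp}
The optimum of \eqref{eq:lp} is at least $\lambda\mu-\mathcal E_1$.
\end{lemma}

\begin{proof}
We bound the value of an arbitrary feasible dual solution. Let $\sigma_{v,j},\zeta_e,\eta_v\ge0$ be the dual variables of the three kinds of constraints. The dual value is
\[
D=\sum_{v,j}w_j\sigma_{v,j}+\delta\sum_{e\in H}\zeta_e+\frac25\sum_v\eta_v .
\]
For every $e=uv\in H$ and all slots $i,j$, the dual constraints say that
\[
\sigma_{u,i}+\sigma_{v,j}+\zeta_e\ge1-t_i-t_j
\qquad\text{and}\qquad
\sigma_{u,i}+\sigma_{v,j}+\eta_u+\eta_v\ge1-t_i-t_j .
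\]
Define $y_v=\min_j(t_j+\sigma_{v,j})\ge0$. Choosing the minimizing slots at $u$ and $v$ gives
\begin{equation}\label{eq:uncovered}
(1-y_u-y_v)_+\le\min\{\zeta_{uv},\ \eta_u+\eta_v\}\qquad\text{for all }uv\in H .
\end{equation}
Let $p(t)=p_i$ for $t\in(\frac{i-1}{12},\frac i{12})$, so that $p(t)=\sum_{j:\,t_j<t}w_j$. Let $N(t)$ be the number of vertices with $y_v>t$. Since $\sigma_{v,j}\ge(y_v-t_j)_+$, we have
\begin{equation}\label{eq:slots}
\sum_{v,j}w_j\sigma_{v,j}\ \ge\ \sum_{v,j}w_j(y_v-t_j)_+\ \ge\ \int_0^1p(t)N(t)\,dt .
\end{equation}

Apply Lemma~\ref{lem:topup} to the $i$-th summary of Stage 1, whose error we call $\err_i$. We obtain a $(\theta_i,\one,\one)$-flow $h_i$ on the arcs of $H$ with
\[
|h_i|\ge2\mu-\err_i\qquad\text{and}\qquad h_i(u,v)\le\delta+\one[uv\in M^*].
\]
Fix $t\in(\frac{i-1}{12},\frac i{12})$. Every arc $(u,v)$ satisfies $y_u>t$, or $y_v>1-t$, or $y_u\le t\le1-y_v$. Therefore
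\[
2\mu-\err_i\ \le\ \frac{N(t)}{\theta_i}+\frac{N(1-t)}{1-\theta_i}+\sum_{(u,v)}h_i(u,v)\,\one[y_u\le t\le1-y_v].
\]
We multiply this by $\lambda_i$. Note that $\lambda_i/\theta_i=p_i=p(t)$, that $\lambda_i/(1-\theta_i)=p_{13-i}=p(1-t)$, and that $\lambda_i<2/5$. With the sum ranging over the arcs of $H$, we get
\[
\lambda_i(2\mu-\err_i)\le p(t)N(t)+p(1-t)N(1-t)+\frac25\sum_{(u,v)}\big(\delta+\one[uv\in M^*]\big)\one[y_u\le t\le1-y_v].
\]
Now integrate over $t\in(0,1)$. The left side gives at least $2\lambda\mu-\mathcal E_1$. By \eqref{eq:slots}, the first two terms on the right give at most $2\sum_{v,j}w_j\sigma_{v,j}$. Each edge has two arcs, so the last term gives
\[
\frac45\sum_{uv\in H}\big(\delta+\one[uv\in M^*]\big)(1-y_u-y_v)_+\ \le\ 2\delta\sum_{e\in H}\zeta_e+\frac45\sum_v\eta_v .
\]
Here we used \eqref{eq:uncovered} and the fact that $M^*$ is a matching. Altogether $2\lambda\mu-\mathcal E_1\le2D$, and the lemma follows by linear programming duality.
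\end{proof}

Let $x$ be the vector found in line 2 of Algorithm~\ref{alg:main}. Let $f_j$ be the flow of the $j$-th summary of Stage 2, and let $g_j$ be the flow that Lemma~\ref{lem:topup} provides for it. Define
\begin{equation}\label{eq:final}
\hat x=x+\sum_{j=1}^{11}\nu_j\,\sym(f_j+g_j).
\end{equation}
This vector is supported on $H\cup F$.

\begin{lemma}\label{lem:fractional}
The vector $\hat x$ is a fractional matching, and $|\hat x|\ge(\lambda+\nu-\delta)\mu-\mathcal E_1-\mathcal E_2$.
\end{lemma}

\begin{proof}
Recall that $1-t_j=t_{12-j}$ and $\nu_j=\nu_{12-j}$. The sum in \eqref{eq:final} contributes to $\hat x(v)$ at most
\[
\sum_{j=1}^{11}\frac{\nu_j}2\left(\frac{a_j(v)}{t_j}+\frac{a_{12-j}(v)}{t_{12-j}}\right)=\sum_{j=1}^{11}w_j\,a_j(v)=\sum_{j=1}^{11}\big(w_j-\ell_j(v)\big).
\]
Since $x(v)=\sum_{j=0}^{11}\ell_j(v)$ and $\ell_0(v)\le w_0$, we get $\hat x(v)\le\sum_{j=0}^{11}w_j=1$.

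For the value, we use Lemma~\ref{lem:topup}, the symmetry of the $\nu_j$, and the identity $\nu_j(1-a_j(v))=t_j\ell_j(v)$:
\begin{align*}
|\hat x|&\ge|x|+\sum_{j=1}^{11}\frac{\nu_j}2\Big(2\mu-\sum_v(1-a_j(v))-\sum_v(1-a_{12-j}(v))\Big)-\mathcal E_2\\
&=\Big(|x|-\sum_v\sum_jt_j\ell_j(v)\Big)+\nu\mu-\mathcal E_2 .
\end{align*}
The expression in the last parentheses is the objective of \eqref{eq:lp}. By Lemma~\ref{lem:lp}, it is at least $(1-\delta)(\lambda\mu-\mathcal E_1)\ge(\lambda-\delta)\mu-\mathcal E_1$.
\end{proof}

\section{Algorithm for General Graphs}\label{sec:general}

If $G$ is bipartite, Lemma~\ref{lem:fractional} already shows that $H\cup F$ has a large matching. In general we must also check the odd-set constraints. This is the purpose of the last two constraints in \eqref{eq:lp}.

\begin{lemma}\label{lem:main}
In every graph, the output of Algorithm~\ref{alg:main} satisfies
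\[
\mu(H\cup F)\ \ge\ 0.59906\,\mu-\mathcal E_1-\mathcal E_2 .
\]
\end{lemma}

\begin{proof}
We show that $(1-30\delta)\hat x$ satisfies the hypothesis of Proposition~\ref{prop:edmonds}. Let $|S|=2s+1$ with $s\ge1$. If $|S|>1/(30\delta)$, then
\[
(1-30\delta)\,\hat x[S]\le(1-30\delta)\,|S|/2\le s .
\]
Otherwise, we split $\hat x[S]$ into three parts.
\begin{itemize}
\item The vector $x^{\he}$ contributes at most $\frac12\cdot\frac25(2s+1)\le\frac35s$.
\item The vector $\sum_j\nu_j\sym(g_j)$ is supported on $M^*$, and its entries are at most $\nu<\frac13$. It contributes at most $\frac13s$.
\item The vector $x^{\li}+\sum_j\nu_j\sym(f_j)$ has entries at most $2\delta$. There are at most $s|S|$ edges inside $S$, so it contributes at most $2\delta s|S|\le\frac1{15}s$.
\end{itemize}
The three bounds add up to $s$. Hence $\mu(H\cup F)\ge(1-30\delta)|\hat x|$. We finish with Lemma~\ref{lem:fractional} and Claim~\ref{clm:numbers}, as $(1-30\delta)(0.59908-\delta)>0.59906$.
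\end{proof}

The streaming result now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
We build a $(\theta,a,b)$-summary in one pass, starting from the zero flow. When an edge arrives, we process each of its two arcs $(u,v)$ by setting
\[
f(u,v)=\min\left\{\delta,\ \ \frac{a(u)}\theta-f^+(u),\ \ \frac{b(v)}{1-\theta}-f^-(v)\right\}.
\]
We put the edge into $K$ if one of its arcs receives positive flow. If $uv\notin K$, then $\theta f^+(u)=a(u)$ or $(1-\theta)f^-(v)=b(v)$. So $(u,v)$ has no deficit, and the summary has error $0$.

An arc with positive flow either carries $\delta$ or exhausts one of the $2n$ capacities. Since $|f|\le\min\{n/\theta,\,n/(1-\theta)\}\le2n$, we get $|K|\le2n/\delta+2n$.

We build the summaries of Stage 1 in parallel during the first pass, solve \eqref{eq:lp} using Proposition~\ref{prop:packing}, and build the summaries of Stage 2 during the second pass. We then output a maximum matching of the $O(n)$ stored edges. Lemma~\ref{lem:main} gives the ratio.
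\end{proof}

\section{Algorithm for Dynamic Graphs}\label{sec:dynamic}

In this section, $\eps>0$ is a small constant such that $1/\eps$ is an integer. We set
\[
c=1/\eps,\qquad q=\eps^2\delta/144,\qquad k=1+\lceil1/(\eps q)\rceil .
\]

\subsection{Summaries from Random Greedy Matchings}

Let $\theta\in[\frac1{12},\frac{11}{12}]$ and $a,b:V\to[0,1]$. The \emph{blow-up} $J$ has $\lfloor c\,a(v)/\theta\rfloor$ left copies and $\lfloor c\,b(v)/(1-\theta)\rfloor$ right copies of each vertex $v$. For every arc $(u,v)$, it joins all left copies of $u$ to all right copies of $v$; we call these edges the \emph{copies} of the arc. Each vertex has at most $12c$ copies on each side, so $J$ has $N\le24cn$ vertices.

A \emph{host} is a graph $J'$ that contains $J$ as an induced subgraph and has the following property: in expectation, its random greedy matching matches at most $\eps N$ vertices of $J$ to vertices outside $J$. In particular, $J$ is a host.

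\begin{algorithm}[h]
\caption{Edge Set of a $(\theta,a,b)$-Summary}\label{alg:summary}
Let $J'$ be a host of the blow-up, and let $\pi_1,\dots,\pi_k$ be independent rankings of its edges.

For $l=1,\dots,k$, let $M_l$ be the set of edges of $\GMM(J',\pi_l)$ with rank at most $q$.

\Return the set $K$ of edges of $G$ that have an arc with a copy in some $M_l$.
\end{algorithm}

The set $K$ has maximum degree at most $24ck=O(1)$. The next claim is a form of the residual sparsity of greedy matchings on random samples, which also drives the sparsification step of~\cite{MRT25}.

\begin{claim}\label{clm:residual}
For every edge $e$ of $J'$, we have $\Pr[e\in M_l]\ge q\cdot\Pr[\text{$M_l$ matches neither endpoint of $e$}]$.
\end{claim}

\begin{proof}
Fix the ranks of all other edges. Suppose that for some rank of $e$, the matching $M_l$ misses both endpoints of $e$. That rank must exceed $q$, because $M_l$ is maximal among the edges of rank at most $q$. So the greedy process on the other edges of rank at most $q$ leaves both endpoints unmatched. Consequently $e\in M_l$ whenever its rank is at most $q$, which has probability $q$.
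\end{proof}

\begin{lemma}\label{lem:summary}
The output $K$ of Algorithm~\ref{alg:summary} is the edge set of a $(\theta,a,b)$-summary whose expected error is at most $30\eps n$.
\end{lemma}

\begin{proof}
Let $f_0(u,v)$ be the total number of copies of $(u,v)$ in $M_1,\dots,M_k$, divided by $ck$. By our choice of the numbers of copies, $f_0$ is a $(\theta,a,b)$-flow. Our summary uses $f=\min\{f_0,\delta\}$. We first bound the error of $f_0$, and then the effect of the truncation.

Fix an arc $(u,v)$ of $M^*$. If $u$ has no left copy or $v$ has no right copy, then the deficit of this arc is at most $1/c=\eps$. Otherwise, let $\alpha_l$ be the fraction of left copies of $u$ that are matched by $M_l$, and let $\beta_l$ be the fraction of right copies of $v$ that are matched by $M_l$. Let $D_l$ be the number of all these copies that $M_l$ matches to vertices outside $J$. Then
\[
\theta f_0^+(u)+(1-\theta)f_0^-(v)\ \ge\ \frac1k\sum_l\Big(\alpha_l\,a(u)+\beta_l\,b(v)-\frac1c-\frac{D_l}c\Big),
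\]
where the term $1/c$ accounts for rounding down the numbers of copies. Since $1-\alpha_l-\beta_l\le(1-\alpha_l)(1-\beta_l)$, the deficit under $f_0$ satisfies
\begin{equation}\label{eq:deficit}
\defi(u,v)\ \le\ \frac1k\sum_l\Big((1-\alpha_l)(1-\beta_l)+\eps+\frac{D_l}c\Big).
\end{equation}
Let $\omega=\E[(1-\alpha_l)(1-\beta_l)]$. This is the average, over the copies of $(u,v)$, of the probability that $M_l$ misses both endpoints of the copy. By Claim~\ref{clm:residual}, each $M_l$ contains a copy of $(u,v)$ with probability at least $q\omega$. The $k$ runs are independent, so
\[
\E\big[(1-\alpha_l)(1-\beta_l)\,\one[uv\notin K]\big]\ \le\ \omega(1-q\omega)^{k-1}\ \le\ \frac1{q(k-1)}\ \le\ \eps .
\]
There are at most $n$ arcs in $M^*$. Over all of them, the numbers $D_l$ add up to at most $\eps N\le24\eps cn$ in expectation. By \eqref{eq:deficit}, the expected error of $f_0$ is at most $26\eps n$.

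Now condition on the event that a given copy of some arc $(u,v)$ lies in a given $M_l$. This run contains at most $12c$ copies of the arc. Each other run contains at most $144c^2q$ of them in expectation. So the conditional expectation of $f_0(u,v)$ is at most $12/k+144cq\le2\eps\delta$. By Markov's inequality, the conditional probability that $f_0(u,v)>\delta$ is at most $2\eps$. Summing over all copies and runs gives
\[
\E|f_0-f|\le2\eps\,\E|f_0|\le4\eps n .
\]
Removing one unit of flow raises the total deficit of the arcs of $M^*$ by at most $\theta+(1-\theta)=1$. Hence the expected error of $f$ is at most $30\eps n$.
\end{proof}

\subsection{Running Time Analysis}

\paragraph{Maintaining the first stage:} In Stage 1 we take $J'=J$. The vertex set of each blow-up is fixed, and an update of $G$ changes $O(1)$ of its edges. The matching $M_l$ is distributed as the random greedy matching of a subgraph that keeps each edge of $J$ with probability $q$. We sample each edge of $J$ when it is inserted, and apply Proposition~\ref{prop:dynamic} to the sample. This maintains $H$ in polylogarithmic expected time per update. We also keep the edges of $G$ in a search tree, so that an adjacency test takes $O(\log n)$ time.

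\paragraph{Accessing the second stage:} Once the labels $a_j$ are known, we can test adjacency in a second-stage blow-up $J$ in $O(\log n)$ time. Proposition~\ref{prop:oracle} needs adjacency lists, so we use the following host, which is a construction from~\cite{Beh21}. Add a twin $v'$ for every vertex $v$ of $J$. For all $u,v\in V(J)$, include the edges $uv$ and $u'v'$ if $uv$ is an edge of $J$, and include $uv'$ and $u'v$ otherwise. Finally, attach $N/\eps$ leaves to every twin.

The host has $O(N^2/\eps)$ vertices and edges, and we never write it down. All its degrees are known in advance, and one adjacency test in $J$ answers a neighbor query. If the edge of lowest rank at a twin leads to a leaf, then that edge is matched. So a twin is matched to a vertex of $J$ with probability at most $\eps$, as the definition of a host requires.

Apply the algorithm of Proposition~\ref{prop:local} to $H\cup F$, which has constant maximum degree. Let $\widetilde M$ be the resulting matching. A \emph{trial} uses fresh randomness for Stage 2 and for this algorithm, picks a uniformly random vertex $v\in V$, and determines whether $\widetilde M$ matches $v$.

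\begin{lemma}\label{lem:trial}
Given $H$ and the labels, a trial takes $\tO(n)$ expected time.
\end{lemma}

\begin{proof}
To list the edges of $F$ at a vertex $u$, we query every copy of $u$ in each of the $11k$ oracles. Let $C(u)$ be the sum of the corresponding variables from Proposition~\ref{prop:oracle}. That proposition gives $\sum_u\E[C(u)]=\tO(n^2)$.

The trial lists the edges at all vertices within distance $R$ of $v$ in $H\cup F$. These vertices are not uniformly random, and we handle this as in~\cite{MRT25}. Fix all randomness except $v$. Each vertex $u$ lies in only $O(1)$ balls of radius $R$. So the average cost over $v$ is $\tO(1+\frac1n\sum_uC(u))$, whose expectation is $\tO(n)$.
\end{proof}

We can now put the dynamic algorithm together.

\begin{lemma}\label{lem:additive}
For every constant $\gamma>0$ and every $L\ge3+\log n$, there is a fully dynamic algorithm with $\mathrm{poly}(L)$ expected amortized update time that maintains an estimate $\tilde\mu$ with the following properties. After each update,
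\begin{itemize}
\item $\tilde\mu\le\mu(G)$ with probability at least $1-2^{-L}$, and
\item $\tilde\mu\ge0.59906\,\mu(G)-\gamma n$ with probability at least $1/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eps\le\gamma/1100$, and start with $\tilde\mu=0$. We maintain $H$ as described above. After every $\lceil\eps n\rceil$ updates, we solve \eqref{eq:lp}, compute the labels, and run $O(L/\eps^2)$ independent trials. Let $\varphi$ be the fraction of trials in which the vertex is matched. We report $\tilde\mu=\varphi n/2-2\eps n$ until the next recomputation. Since $|H|=O(n)$, Proposition~\ref{prop:packing} and Lemma~\ref{lem:trial} bound the expected time of a recomputation by $n\cdot\mathrm{poly}(L)$. This proves the update time.

Consider one recomputation, and let $\mu$ be the maximum matching size at that moment. Let $\Phi$ be the expected size of $\widetilde M$, conditioned on Stage 1. By Hoeffding's inequality, $|\varphi n/2-\Phi|\le\eps n$ with probability at least $1-2^{-L}$. We always have $\Phi\le\mu$, because $\widetilde M$ is a matching of $G$. While the estimate is in use, $\mu(G)$ differs from $\mu$ by at most $\eps n$. This gives the first property.

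The adversary is oblivious, so $M^*$ is independent of our random bits and Lemma~\ref{lem:summary} applies. It gives $\E[\mathcal E_1]\le360\eps n$, so $\mathcal E_1\le720\eps n$ with probability at least $1/2$. Conditioned on any outcome of Stage 1, it also gives $\E[\mathcal E_2]\le330\eps n$. By Lemma~\ref{lem:main} and Proposition~\ref{prop:local}, with probability at least $1/2$ we have
\[
\Phi\ \ge\ 0.59906\,\mu-1051\eps n .
\]
The sampling error, the subtracted term and the later updates cost at most $4\eps n$ more. The second property follows, since $1/2-2^{-L}\ge1/3$. Before the first recomputation, both properties hold because $\mu(G)\le\eps n$.
\end{proof}

\section{Multiplicative Approximation}\label{sec:mult}

It remains to remove the additive error. We use the standard method of contracting vertices at random~\cite{AKL16,Kis22}, which was applied for the same purpose in~\cite{Beh23,BKSW23}.

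\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Let $\kappa=10^{-6}$. For every power of two $s\le n$, assign the vertices independently and uniformly to $s/\kappa$ buckets. Let $G_s$ be the simple graph on the buckets in which two distinct buckets are adjacent if some edge of $G$ joins them. With a counter for each adjacent pair, an update of $G$ takes $O(\log n)$ time and causes at most one update of $G_s$.

We run the algorithm of Lemma~\ref{lem:additive} on $G_s$, with $\gamma=\kappa^2$ and a sufficiently large $L=\Theta(\log n)$. We make $\Theta(\log n)$ independent repetitions for each $s$, each with its own buckets. We report the largest of all the estimates, or $0$ if they are all negative. The expected amortized update time is $\mathrm{polylog}(n)$.

Disjoint edges of $G_s$ come from disjoint edges of $G$, so $\mu(G_s)\le\mu(G)$. By a union bound, no estimate exceeds $\mu(G)$, with high probability.

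For the lower bound, fix a moment at which $\mu=\mu(G)\ge1$, and choose $s$ with $s/2<\mu\le s$. Call an edge of $M^*$ \emph{spoiled} if one of its endpoints shares a bucket with another vertex matched by $M^*$. Each edge is spoiled with probability at most $2\cdot2\mu\cdot\kappa/s\le4\kappa$. The other edges form a matching in $G_s$. By Markov's inequality, $\mu(G_s)\ge(1-8\kappa)\mu$ with probability at least $1/2$.

The additive error on $G_s$ is $\gamma s/\kappa\le2\kappa\mu$. So, with probability at least $1/6$, a given repetition reports at least
\[
0.59906\,(1-8\kappa)\mu-2\kappa\mu\ \ge\ 0.599\,\mu .
\]
With high probability, at least one of the repetitions does.
\end{proof}

\end{document}
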